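\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\PV}{\mathrm{P.V.}\!}

\title[Nonlocal double phase equations without iteration]
{H\"older regularity for nonlocal double phase equations without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35B65, 35D40; Secondary 35B45, 35R11, 47G20}
\keywords{Nonlocal double phase operators, measurable kernels, viscosity
solutions, H\"older continuity, doubling of variables}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Filippis and Palatucci on the
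H\"older continuity of bounded viscosity solutions to inhomogeneous equations
modelled on the operator
\[
\int\frac{J_p(u(x)-u(x+y))}{|y|^{n+sp}}\dy
+\int a(x,y)\frac{J_q(u(x)-u(x+y))}{|y|^{n+tq}}\dy,
\]
where $J_p(\tau)=|\tau|^{p-2}\tau$. The kernels and the bounded coefficient
$a\ge0$ are only measurable. We double the variables and test the equation
once, at one of the two maximum points. The proof needs no growth lemma, no
induction on scales and no rescaled operator, and its only small parameter is
the H\"older exponent. The hypotheses of finite energy and $q/p\le1+s$ in the
original statement are not used.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Nonlocal double phase problems with measurable coefficients}

The subject of this note is the {\it nonlocal double phase operator}
\begin{equation}\label{L}
\begin{split}
\cL u(x):={}&\PV\int_{\R^n}J_p\big(u(x)-u(x+y)\big)K_{sp}(x,y)\dy\\
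&+\PV\int_{\R^n}a(x,y)\,J_q\big(u(x)-u(x+y)\big)K_{tq}(x,y)\dy,
\end{split}
\end{equation}
where $J_p(\tau):=|\tau|^{p-2}\tau$, $1<p\le q$ and $s,t\in(0,1)$. The kernels
are measurable and are modelled on $|y|^{-n-sp}$ and $|y|^{-n-tq}$. The second
phase is switched off where the {\it modulating coefficient} $a\ge0$ vanishes.
The exact hypotheses are listed in Section~\ref{sec_setting}.

The local ancestor of \eqref{L} is Zhikov's functional
$\int(|Du|^p+a(x)|Du|^q)\,{\rm d}x$; see~\cite{Zhi86}. Its regularity theory,
due to Colombo and Mingione~\cite{CM15}, asks for a H\"older continuous
coefficient. De Filippis and Palatucci~\cite[Theorem~1]{DP19} found that, in a
suitable range of exponents, the nonlocal problem needs no such assumption:
\begin{equation}\label{informal}
\begin{gathered}
\text{\it if $a$ and $f$ are bounded, then bounded viscosity solutions}\\
\text{\it of $\cL u=f$ are locally H\"older continuous.}
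\end{gathered}
\end{equation}
Their proof follows the scheme of Silvestre~\cite{Sil06}, which
Lindgren~\cite{Lin16} had adapted to the fractional $p$-Laplacian. A growth
lemma is proved first, and it is then applied to a sequence of rescaled
solutions whose tails are controlled by induction. As $\cL$ is not homogeneous,
the rescaling changes the modulating coefficient, and this feeds back into the
constants of the growth lemma. We prove \eqref{informal} without this scheme.

\smallskip
The later results known to us do not contain \eqref{informal}. They are of two
kinds.

$\bullet$ Weak solutions have been treated by De Giorgi--Nash--Moser methods;
see Fang and Zhang~\cite{FZ23} and Byun, Ok and Song~\cite{BOS22}. These
arguments rely on a variational structure, which \eqref{L} lacks in general.

$\bullet$ The doubling of variables of Ishii and Lions~\cite{IL90} was carried
over to nonlocal equations by Barles, Chasseigne and Imbert~\cite{BCI11}, to
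the fractional $p$-Laplacian by Biswas and Topp~\cite{BT25}, and to double
phase equations by Biswas and Sen~\cite{BS25} and Fang and Zhang~\cite{FZ26}.
It gives much better exponents. However, it subtracts the equations at two
different points, and for this it assumes continuity of the coefficients
in~$x$.

\smallskip
Our argument starts from the Ishii--Lions function, but it never compares the
operator at two points. In outline, if the H\"older estimate with exponent
$\gamma$ and constant $L$ fails, we choose a worst pair $x_0,z_0$. Put
$r=|x_0-z_0|$ and $m=Lr^\gamma$. Every value of $u$ lies at least $m/2$ below
$u(x_0)$ or at least $m/2$ above $u(z_0)$. By symmetry, we may suppose that the
first case occurs on half of an annulus of size $r$ around the pair. This set
contributes an amount of order $m^{p-1}r^{-sp}$ to $\cL u(x_0)$, however rough
the kernel is. On the other hand, $u$ is touched from above at $x_0$, in the
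whole space, by a perturbation of the profile $L|x-z_0|^\gamma$. At scale $r$
this profile varies only by about $\gamma m$. Hence all the negative
contributions carry a factor $\gamma^{p-1}$, and a small $\gamma$ gives a
contradiction.

The ingredients have earlier sources. The doubled function with a localization
term is that of \cite{IL90,BCI11,BT25,BS25}. The observation that a nonlocal
equation at a single touching point controls the size of a level set is the
core of \cite{Sil06}, and it also gives the weak Harnack inequality in
\cite{RS19}. Our Lemma~\ref{lem} is a version of it. The half-measure
alternative is classical, and it appears in \cite{Sil06,Lin16,DP19}. A small
H\"older exponent serves as the small parameter of a two-point maximum
principle in the work of Constantin, Tarfulea and Vicol~\cite{CTV15} on the
critical SQG equation. The step that we have not found elsewhere is to let the
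half-measure alternative select one point of the extremal pair. This is what
allows the doubling method to handle measurable coefficients here.

\smallskip
Two limitations are shared with \cite{DP19}.

$\bullet$ The estimate degenerates as $s$ or $t$ tends to $1$.

$\bullet$ Only globally bounded solutions are considered.

\smallskip
{\it In summary}, \eqref{informal} follows from one integral estimate
(Section~\ref{sec_estimate}), applied once (Section~\ref{sec_holder}). The
proof uses only calculus and the definition of viscosity solution.

\section{Assumptions and statement of the main result}\label{sec_setting}

We write $B_\varrho(x)$ for the open ball with center $x$ and radius $\varrho$,
and $B_\varrho:=B_\varrho(0)$. Let $\Lambda\ge1$ and $M\ge0$. For each
$x\in B_2$, the kernels and the coefficient are measurable in $y$ and satisfy,
for almost every $y\in\R^n$,
\begin{gather}
\Lambda^{-1}|y|^{-n-sp}\le K_{sp}(x,y)=K_{sp}(x,-y)\le\Lambda|y|^{-n-sp},
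\label{Kp}\\
0\le K_{tq}(x,y)\le\Lambda|y|^{-n-tq},\qquad 0\le a(x,y)\le M.\label{Kq}
\end{gather}
The orders $s,t\in(0,1)$ and the exponents $p,q$ satisfy
\begin{equation}\label{pq}
p>\frac{2}{2-s},\qquad q>\frac1{1-t},\qquad 1\le\frac qp\le\frac st.
\end{equation}
In particular $t\le s$, and so $t(p-1)<sp$.

\begin{theorem}\label{thm}
Assume \eqref{Kp}--\eqref{pq}. Let $f\in L^\infty(B_2)$, and let
$u\in L^\infty(\R^n)$ be a viscosity solution of $\cL u=f$ in $B_2$. Put
\[
\omega:=2\|u\|_{L^\infty(\R^n)},\qquad F:=\|f\|_{L^\infty(B_2)}.
\]
Then $u\in C^{0,\gamma}(B_1)$, and
\begin{equation}\label{holder}
|u(x)-u(z)|\le\frac{\omega+F^{1/(p-1)}}{\gamma}\,|x-z|^\gamma
\qquad\text{for all }x,z\in B_1,
\end{equation}
where, for a constant $c_*=c_*(n,p,q,s,t,\Lambda)\ge1$,
\begin{equation}\label{gamma}
\gamma=t\,\big[c_*(1+M\omega^{q-p})\big]^{-1/(p-1)}\in(0,t].
\end{equation}
\end{theorem}

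From now on, $c$ denotes a positive constant which may change from line to line
and depends only on $n,p,q,s,t,\Lambda$. It never depends on $\gamma$.

\begin{remark}
Theorem~\ref{thm} contains \cite[Theorem~1]{DP19}, with the same dependence of
$\gamma$ on the data. There one assumes that $p\ge2$ or $p>1/(1-s)$, and either
condition implies $p>2/(2-s)$, a threshold familiar from \cite{KKL19}. The
other conditions in \eqref{Kp}--\eqref{pq} are among the hypotheses of
\cite{DP19}. We do not use the remaining ones: finite energy, the symmetry and
the lower bound of $K_{tq}$, and the restriction $q/p\le1+s$. For $f\equiv0$,
the last one is already removed in \cite[Remark~1]{DP19}.
\end{remark}

\begin{remark}\label{rem_pointwise}
A viscosity inequality is read at individual points $x$. Accordingly, $a$ and
$f$ stand for representatives that obey their bounds at every $x\in B_2$. The
same convention is implicit in \cite{DP19}, where the bounds are stated almost
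everywhere and then used at a touching point.
\end{remark}

\section{Viscosity solutions}\label{sec_viscosity}

The notion of solution is that of \cite[Definition~1]{DP19}, which is modelled
on~\cite{CS09}.

\begin{definition}\label{def}
Let $u:\R^n\to\R$ be bounded, measurable, and upper semicontinuous in $B_2$. We
say that $\cL u\le f$ in $B_2$ in the viscosity sense if
$\cL\varphi_\varrho(x_0)\le f(x_0)$ for every ball $B_\varrho(x_0)\Subset B_2$
and every $\varphi\in C^2(B_\varrho(x_0))$ such that $\varphi(x_0)=u(x_0)$ and
$\varphi\ge u$ in $B_\varrho(x_0)$. Here $\varphi_\varrho$ equals $\varphi$ in
$B_\varrho(x_0)$ and $u$ elsewhere. The inequality $\cL u\ge f$ is defined
symmetrically, with lower semicontinuity and test functions from below. A
viscosity solution satisfies both inequalities.
\end{definition}

Since $\cL(-v)=-\cL v$, a solution $u$ as in Theorem~\ref{thm} satisfies
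\begin{equation}\label{twosided}
u\in C(B_2),\qquad \cL u\le F\ \text{ and }\ \cL(-u)\le F\ \text{ in }B_2
\end{equation}
in the viscosity sense. This is all that we use of the equation. After changing
$u$ on a null subset of $\R^n\setminus B_2$, which does not affect
\eqref{twosided}, we may also assume that
\begin{equation}\label{osc}
|u(x)-u(z)|\le\omega\qquad\text{for all }x,z\in\R^n.
\end{equation}

\section{The estimate at a touching point}\label{sec_estimate}

If a subsolution is touched from above by a nearly flat function, then on
average it cannot lie far below its value at the touching point. We write
$\tau_\pm:=\max\{\pm\tau,0\}$, and we use the operator norm for matrices.

\begin{lemma}\label{lem}
Assume \eqref{Kp}--\eqref{pq}, and let $\cL u\le F$ in $B_2$ in the viscosity
sense. Let $x_0\in B_{3/2}$, $0<r\le1$ and $\delta>0$. Suppose that
$h:\R^n\to\R$ is of class $C^2$ in $B_{r/2}$ and that
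\begin{alignat}{2}
u(x_0+y)-u(x_0)\le h(y)&\le\delta\,(|y|/r)^t&\qquad&\text{for }y\in\R^n,
\label{h1}\\
r|Dh(y)|+r^2|D^2h(y)|&\le\delta&&\text{for }y\in B_{r/2}.\label{h2}
\end{alignat}
Then
\begin{equation}\label{key}
\int_{|y|\ge r/2}\big(u(x_0)-u(x_0+y)\big)_+^{p-1}K_{sp}(x_0,y)\dy
\le F+c\,\frac{\delta^{p-1}}{r^{sp}}+cM\,\frac{\delta^{q-1}}{r^{tq}}.
\end{equation}
\end{lemma}

\begin{proof}
We omit the argument $(x_0,y)$ of $K_{sp}$, $K_{tq}$ and $a$, and we put
$d(y):=u(x_0)-u(x_0+y)$. By \eqref{h1} we have $h(0)=0$, and
$\varphi(x):=u(x_0)+h(x-x_0)$ is an admissible test function in
$B_{r/2}(x_0)\Subset B_2$. In the inequality $\cL\varphi_{r/2}(x_0)\le F$, the
integrals over $\{|y|\ge r/2\}$ converge absolutely because $u$ is bounded. We
split $d=d_+-d_-$ there and drop the nonnegative term $a\,d_+^{q-1}K_{tq}$.
This shows that the left-hand side of \eqref{key} is at most $F+I_1+I_2+I_3$,
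where
\begin{gather*}
I_1:=\int_{|y|\ge r/2}\big(d_-^{p-1}K_{sp}+a\,d_-^{q-1}K_{tq}\big)\dy,\\
I_2:=\PV\int_{|y|<r/2}a\,J_q(h)K_{tq}\dy,\qquad
I_3:=\PV\int_{|y|<r/2}J_p(h)K_{sp}\dy.
\end{gather*}
We bound all three terms by the polar coordinates formula
\begin{equation}\label{polar}
\int_{G}\Big(\frac{|y|}r\Big)^{\beta}\frac{{\rm d}y}{|y|^{n+\sigma}}
=\frac{n|B_1|\,2^{\sigma-\beta}}{|\beta-\sigma|\,r^{\sigma}},\qquad
G=\begin{cases}\{|y|<r/2\}&\text{if }\beta>\sigma,\\
\{|y|\ge r/2\}&\text{if }\beta<\sigma.\end{cases}
\end{equation}

By \eqref{h1}, $d_-(y)\le\delta(|y|/r)^t$. Since $t(p-1)<sp$ and $t(q-1)<tq$,
\[
I_1\le c\,\delta^{p-1}r^{-sp}+cM\delta^{q-1}r^{-tq}.
\]

By \eqref{h2}, $|h(y)|\le\delta|y|/r$ in $B_{r/2}$. Since $q-1>tq$, the
integral $I_2$ converges absolutely, and $|I_2|\le cM\delta^{q-1}r^{-tq}$.

Finally, let $\ell(y):=Dh(0)\cdot y$. The function $J_p(\ell)K_{sp}$ is odd in
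$y$ by \eqref{Kp}, so we may replace $J_p(h)$ with $J_p(h)-J_p(\ell)$ in the
principal value $I_3$. By \eqref{h2}, in $B_{r/2}$ we have
$|h|,|\ell|\le\delta|y|/r$ and $|h-\ell|\le\delta(|y|/r)^2$. Hence
\[
|J_p(h)-J_p(\ell)|\le c\,\delta^{p-1}(|y|/r)^{\min\{p,\,2p-2\}}.
\]
This follows from the mean value theorem if $p\ge2$, and from the elementary
bound $|J_p(\tau)-J_p(\tau')|\le2|\tau-\tau'|^{p-1}$ if $p<2$. By \eqref{pq},
$\min\{p,2p-2\}>sp$. Thus $I_3$ exists, and $|I_3|\le c\,\delta^{p-1}r^{-sp}$.
\end{proof}

\section{H\"older continuity}\label{sec_holder}

\subsection{Proof of Theorem~\ref{thm}}
We may assume that $\omega>0$. Let $\gamma\in(0,t]$ be any exponent for which
\eqref{holder} fails, and put $L:=(\omega+F^{1/(p-1)})/\gamma$. We shall show
that
\begin{equation}\label{goal}
1\le c_*\,\gamma^{p-1}\,(1+M\omega^{q-p})
\end{equation}
for some $c_*=c_*(n,p,q,s,t,\Lambda)\ge1$. This proves the theorem, because for
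the exponent \eqref{gamma} the right-hand side of \eqref{goal} equals
$t^{p-1}<1$.

\smallskip\noindent
{\it Step 1: the extremal pair.} Fix a smooth function $\psi:\R^n\to[0,1]$,
depending only on $n$, with $\psi=0$ in $B_1$ and $\psi=1$ outside $B_{3/2}$.
For $x,z\in\R^n$ let
\[
\Phi(x,z):=u(x)-u(z)-L|x-z|^\gamma-\omega\psi(x)-\omega\psi(z).
\]
Since \eqref{holder} fails, $\Phi$ is positive somewhere. By \eqref{osc},
$\Phi\le0$ outside $B_{3/2}\times B_{3/2}$, and by \eqref{twosided} it is
continuous on the closure of this set. Hence $\Phi$ attains a positive maximum
over $\R^n\times\R^n$ at some $(x_0,z_0)\in B_{3/2}\times B_{3/2}$, and
$x_0\ne z_0$. Put $r:=|x_0-z_0|$ and $m:=Lr^\gamma$. Then
\begin{equation}\label{m}
0<m<u(x_0)-u(z_0)\le\omega.
\end{equation}
As $\omega\le L$, this gives $r<1$. Since $\gamma\le t$, it follows that
\begin{equation}\label{data}
\omega+F^{1/(p-1)}=\gamma m\,r^{-\gamma}\le\gamma m\,r^{-t}.
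\end{equation}

\smallskip\noindent
{\it Step 2: the choice of one point.} Consider the annulus
\[
A:=\big\{x\in\R^n:\ r\le|x-\tfrac12(x_0+z_0)|\le2r\big\}.
\]
By \eqref{m}, each $x\in A$ satisfies
\[
u(x_0)-u(x)\ge m/2\qquad\text{or}\qquad u(x)-u(z_0)\ge m/2.
\]
Replacing $(u,x_0,z_0)$ with $(-u,z_0,x_0)$ exchanges these two conditions. It
preserves $A$, \eqref{twosided}, \eqref{osc} and all of Step~1, since it turns
$\Phi(x,z)$ into $\Phi(z,x)$. So we may assume that the first condition holds
on a subset of $A$ of measure at least $|A|/2$. Every $x\in A$ satisfies
$r/2\le|x-x_0|\le3r$, and therefore \eqref{Kp} gives
\begin{equation}\label{lower}
\begin{split}
\int_{|y|\ge r/2}\big(u(x_0)-u(x_0+y)\big)_+^{p-1}K_{sp}(x_0,y)\dy
&\ge\frac{|A|}2\,\frac{(m/2)^{p-1}}{\Lambda(3r)^{n+sp}}\\
&=\frac1c\,\frac{m^{p-1}}{r^{sp}}.
\end{split}
\end{equation}

\smallskip\noindent
{\it Step 3: the equation at that point.} Let $e:=(x_0-z_0)/r$. The inequality
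$\Phi(x_0+y,z_0)\le\Phi(x_0,z_0)$ says that $u(x_0+y)-u(x_0)\le h(y)$ for all
$y\in\R^n$, where
\[
h(y):=m\big(|e+y/r|^\gamma-1\big)+\omega\big(\psi(x_0+y)-\psi(x_0)\big).
\]
We check that \eqref{h1} and \eqref{h2} hold with $\delta=c\gamma m$. For
$\xi\in\R^n$, the subadditivity of $\tau\mapsto\tau^t$ and the concavity of
$\tau\mapsto\tau^{\gamma/t}$ give
\[
|e+\xi|^\gamma-1\le(1+|\xi|^t)^{\gamma/t}-1\le\frac\gamma t\,|\xi|^t.
\]
Moreover $\psi(x_0+y)-\psi(x_0)\le c\min\{1,|y|\}\le c|y|^t$, and
$\omega\le\gamma mr^{-t}$ by \eqref{data}. Thus $h(y)\le c\gamma m(|y|/r)^t$,
which is \eqref{h1}. For $|\xi|<1/2$, the gradient and the Hessian of
$\xi\mapsto|e+\xi|^\gamma$ are bounded by $\gamma|e+\xi|^{\gamma-1}\le2\gamma$
and $\gamma|e+\xi|^{\gamma-2}\le4\gamma$. Using $r<1$ and \eqref{data} again,
we obtain \eqref{h2}:
\[
r|Dh|+r^2|D^2h|\le6\gamma m+c\,\omega r\le c\gamma m\qquad\text{in }B_{r/2}.
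\]

Lemma~\ref{lem} and \eqref{lower} now yield
\begin{equation}\label{final}
\frac{m^{p-1}}{r^{sp}}\le c\left(F+\frac{(\gamma m)^{p-1}}{r^{sp}}
+M\,\frac{(\gamma m)^{q-1}}{r^{tq}}\right).
\end{equation}
Since $r<1$ and $t(p-1)<sp$, \eqref{data} gives
$F\le(\gamma m)^{p-1}r^{-sp}$. Since $\gamma m\le\omega$, $q\ge p$ and
$tq\le sp$, we also have
\begin{equation}\label{phases}
\frac{(\gamma m)^{q-1}}{r^{tq}}\le\omega^{q-p}\,\frac{(\gamma m)^{p-1}}{r^{sp}}.
\end{equation}
Inserting these two bounds in \eqref{final} and dividing by $m^{p-1}r^{-sp}$,
we arrive at \eqref{goal}. \qed

\subsection{Comparison with the original proof}
We indicate why each stage of the proof in \cite{DP19} is no longer needed.

$\bullet$ The pointwise evaluation of $\cL u$ in \cite[Proposition~1]{DP19} is
not required. The positive term \eqref{lower} comes from outside the ball in
which the test function replaces $u$, so Definition~\ref{def} applies as it
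stands.

$\bullet$ The growth lemma and its preparatory inequalities
\cite[Lemma~1 and Proposition~2]{DP19} compare $\cL u$ with $\cL$ applied to
the sum of $u$ and a bump function, in three separate ranges of $(p,q)$. Here
the operator is never applied to such a sum. What is left of this stage is the
computation of the power integrals \eqref{polar}.

$\bullet$ The dyadic induction in \cite[Section~5.1]{DP19} provides control of
$u$ at all larger scales. Here this control is the single inequality
$\Phi(\cdot,z_0)\le\Phi(x_0,z_0)$.

$\bullet$ In \cite{DP19} the solution is normalized to make $f$ small, which
enlarges the modulating coefficient. The resulting competition between
parameters is resolved in \cite[Section~5.2]{DP19}, where the upper bound on
$q/p$ is invoked. Here $f$ is absorbed in the constant $L$, the operator is
never changed, and the two phases are compared only in \eqref{phases}.

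\end{document}
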